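\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\CI}{\mathcal I}
\newcommand{\p}{\partial}

\title{Regular stationary states of the $\phi^4$ lattice are thermal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infinite lattice of oscillators with quartic pinning and harmonic coupling, evolving under Newton's equations with no noise. Call a state regular if its conditional densities are smooth bounded perturbations of the Gibbs weights of some polynomial interaction of finite range. We prove that, in every dimension, every regular, translation invariant, stationary state is a thermal Gibbs state. No quasi-locality or mixing is assumed, and there is no restriction on the temperature or on the strength of the coupling. For quasi-local regular states, the same conclusion holds on every infinite connected graph of finite degrees, with arbitrary on-site disorder and without any spatial invariance.

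The proof uses the breathers that slow down the dissipation of energy in finite chains. A breather of large amplitude is an almost insulating wall, and a single oscillator placed behind such a wall is a thermometer of adjustable frequency. Stationarity forces all these thermometers to agree.
\end{abstract}

\section{Introduction}

Derivations of macroscopic laws from Hamiltonian dynamics rest on the hypothesis that an infinite nonlinear system has no reasonable stationary states other than those of thermal equilibrium. One of the standard models in which to test this hypothesis is the $\phi^4$ lattice. Let $\GG$ be an infinite, connected, locally finite graph, for example $\Z^d$. Attach an oscillator $z_x=(q_x,p_x)\in\R^2$ to each site, and consider the formal Hamiltonian
\begin{equation}\label{e:H}
H=\sum_x\Bigl(\frac{p_x^2}2+\frac{q_x^4}4+\frac{m_xq_x^2}2\Bigr)+\frac12\sum_{\{x,y\}:\,x\sim y}(q_x-q_y)^2 ,
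\end{equation}
where the $m_x$ are arbitrary real numbers. Any positive constants in front of the quartic term and of the coupling can be scaled to one. With $\mu_x=m_x+\deg x$ and $W_x(q)=q^4/4+\mu_xq^2/2$, the motion is generated by
\[
X=\sum_x p_x\p_{q_x}+\Bigl(-W_x'(q_x)+\sum_{y\sim x}q_y\Bigr)\p_{p_x}.
\]

A \emph{state} is a probability measure $\nu$ on $(\R^2)^{\GG}$ under which every coordinate has moments of all orders. It is \emph{stationary} if $\int X\chi\,d\nu=0$ for every smooth compactly supported function $\chi$ of finitely many sites. This includes the states that are invariant under the infinite dynamics of \cite{LLL}. It is \emph{thermal} if it satisfies the Dobrushin--Lanford--Ruelle equations for $\beta H$, for some $\beta>0$. Thermal states are stationary, and the question is whether there are others.

Both the nonlinearity and the coupling matter. The pinned harmonic chain has stationary states that carry heat \cite{SL}, such as the Gaussian Gibbs state of $\beta H+\varepsilon\sum_xp_x(q_{x+1}-q_{x-1})$. For uncoupled oscillators, one can add to $\beta H$ any bounded function of the energy of each site.

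The question is central to the theory of hydrodynamic limits \cite{OVY} and to the problem of Fourier's law \cite{BLR}. Fritz, Funaki and Lebowitz \cite{FFL} settled it for translation invariant states of finite specific entropy, after adding random exchanges of velocities to the dynamics. Without noise, the classical results concern states that are assumed to be Gibbs measures for some other interaction. Gurevich and Suhov \cite{GS} treated a class of such measures for particles in the continuum; see also \cite{Gu}. The closest work that we know of is that of Martirosyan \cite{Ma}, who showed for one-dimensional anharmonic chains that the invariant measures in a class of Gibbs measures are the equilibrium ones. Our result overlaps with his in the one-dimensional Gibbsian case, where we claim no priority.

A related line of work, starting with \cite{Sh}, excludes strictly local conserved quantities in quantum lattice models. It begins from the terms of longest range, so that it does not reach interactions with tails; see the discussion in \cite{IS}. The approach to equilibrium in strongly pinned lattices such as \eqref{e:H} has recently been taken up in \cite{PR}, where specific energy and entropy are shown to be conserved.

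The class of states that we treat is the following. A \emph{polynomial interaction} $P$ is a family of polynomials $P_S$ in the variables $(z_x)_{x\in S}$, indexed by the finite sets $S\subset\GG$. Their degrees are bounded, and $P_S=0$ when the diameter of $S$ exceeds some $\ell\ge1$. For a finite set $\Delta$, we write $z$ for the configuration in $\Delta$ and $\xi$ for the configuration outside, and we set $P_\Delta(z|\xi)=\sum_{S\cap\Delta\ne\emptyset}P_S$.

\begin{definition}\label{d:reg}
A state $\nu$ is \emph{regular} if there are a polynomial interaction $P$ and a constant $K$ such that, for every finite $\Delta$, the conditional law of $z$ given $\xi$ has a density
\[
\rho(z|\xi)=\exp\bigl(-P_\Delta(z|\xi)-R_\Delta(z|\xi)\bigr),
\]
where $R_\Delta$ is measurable, is smooth in $z$, and satisfies:
\begin{itemize}
\item[(R1)] Changing $z$ at a single site changes $R_\Delta$ by at most $K$.
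\item[(R2)] Each derivative of $R_\Delta$ in $z$, of order at least one, is bounded in $(z,\xi)$. The bound may depend on $\Delta$ and on the derivative.
\end{itemize}
It is \emph{quasi-local} if, in addition, $\nabla_xR_\Delta$ is a function $r_x$ of the full configuration that does not depend on $\Delta\ni x$, and
\[
\lim_{n\to\infty}\ \sup\{|r_x(z)-r_x(z')|: z=z'\text{ within distance $n$ of $x$}\}=0 .
\]
\end{definition}

For instance, a Gibbs state for an interaction $P+\Psi$ is regular and quasi-local as soon as $\sup_x\sum_{S\ni x}\|\Psi_S\|_{C^r}<\infty$ for every $r$. The terms $\Psi_S$ may involve any number of sites, no rate of decay is required, and nothing has to be small. The two counterexamples above are of this type, if the bounded function is smooth with compact support. A general regular state need not be given by a summable interaction, since the definition says nothing about how $R_\Delta$ depends on distant sites.

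We will show in Theorem~\ref{t:main} that on $\Z^d$, with $m_x$ constant, \emph{every regular, translation invariant, stationary state is thermal}. We also show that on any graph and for any $m_x$, \emph{every regular, quasi-local, stationary state is thermal}. In particular, none of these states carries a heat current. The second statement applies to every realisation of the disordered Klein--Gordon chain. It shows that the very slow relaxation of that model \cite{DHP} is not due to a generalised Gibbs ensemble in this class.

The mechanism comes from the work of Hairer and Mattingly \cite{HM} on the same chain between heat baths. They showed that an oscillator of large amplitude, a breather, almost decouples from its neighbours and so obstructs the relaxation of a finite chain. We use this decoupling as a tool. A regular state gives positive weight to configurations containing breathers, so its stationarity must be compatible with the weakly coupled systems that they create. This provides a small parameter in a model that has none.

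We then apply a version of Poincar\'e's resonance argument \cite{Po} in which only one oscillator needs to be integrable, while nothing is known about the motion of the others. The principle that stability under weak perturbations singles out thermal states goes back to \cite{HKT,AGGL}. There stability is a hypothesis, whereas here it is derived from stationarity.

We do not prove the hypothesis for all states of finite specific entropy, which is the form needed in \cite{OVY}, and we do not prove Fourier's law. Both the boundedness and the smoothness in Definition~\ref{d:reg} are used in an essential way.

Section~\ref{s:formal} explains the argument informally. In Section~\ref{s:eff} we compute the effect of one breather on a finite system, up to the order at which it transmits a force. Section~\ref{s:int} derives from this a strong restriction on the first integrals of finite systems. Section~\ref{s:class} returns to the infinite lattice and proves the main theorem.

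\section{A formal argument}\label{s:formal}

This section is heuristic and is not used in the proofs. The logarithm of a stationary density is a conserved quantity. After subtracting a multiple of $H$, we are left with a conserved quantity $G$ that we wish to show is constant.

Give a site $w$ a large amplitude $A$. It oscillates with a frequency of order $A$ and with mean zero, so its neighbours move as if $q_w=0$. A slowly varying force $f$ displaces its mean position by $\varepsilon f$, with $\varepsilon$ of order $A^{-2}$. If $w$ has only two neighbours $a$ and $b$, they therefore interact through an effective term $-\varepsilon q_aq_b$.

Suppose that $a$ has no other neighbour. For $\varepsilon=0$ it is a free oscillator, whose frequency $\Omega(E)$ is tuned by its energy $E$. If a smooth conserved quantity is to survive the coupling, its time derivative must have no resonant part. Along every orbit of the rest of the system, the signal
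\begin{equation}\label{e:signal}
\p_{p_b}G-p_b\,\p_EG
\end{equation}
must therefore have no Fourier component at the harmonics of $\Omega(E)$. If $G=\beta E+\beta'H_{\rm rest}$, this says that $\beta=\beta'$, so the oscillator $a$ acts as a thermometer.

There are two difficulties. First, each value of $E$ tests only a discrete set of frequencies, while $G$ itself depends on $E$. We remove this dependence with a second thermometer, which serves as a large store of energy. Second, a thermometer cannot be tuned to low frequencies, so we only learn that the signal varies slowly. We rule out a slow nonzero signal by turning the observed site itself into a breather. Once $\p_{p}G$ vanishes at one site, Poisson brackets show that $G$ is constant.

\section{Effective dynamics near a breather}\label{s:eff}

In this section and the next, $\Lambda$ is a finite graph with a real number $\mu_x$ at each site, and
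\[
H_\Lambda=\sum_{x\in\Lambda}\Bigl(\frac{p_x^2}2+W_x(q_x)\Bigr)-\sum_{\{x,y\}\subset\Lambda:\,x\sim y}q_xq_y .
\]
Its sublevel sets are compact, and we denote its Hamiltonian vector field by $X_\Lambda$. Subsets are regarded as induced subgraphs with the same $\mu_x$, so deleting a site amounts to holding it at $q=0$.

We write $\CI(\Lambda)$ for the set of smooth functions $G$ that are bounded together with each of their derivatives and satisfy $X_\Lambda G=0$. Convergence of smooth functions always means locally uniform convergence of all derivatives.

\subsection{The free oscillator}

For large $A$, the solution of $\ddot q=-q^3-\mu q$ with $q(0)=A$ and $\dot q(0)=0$ is
\[
q(t)=A\,\mathrm{cn}\bigl(t\sqrt{A^2+\mu},\kappa\bigr),\qquad \kappa^2=\frac{A^2}{2(A^2+\mu)}\in(0,1).
\]
Its angular frequency $\Omega$ is $A$ times an analytic function of $A^{-2}$ that is positive at $0$. Hence, above some energy $E_0$, the energy $E$ and the angle $\theta$ are smooth coordinates, with $\dot\theta=\Omega(E)$, $\Omega'>0$ and $\Omega(E)\to\infty$. The Fourier series of cn \cite[\S22.11]{DLMF} gives
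\begin{equation}\label{e:fourier}
q=\sum_{n\text{ odd}}\hat q_n(E)e^{in\theta},\qquad p=\Omega(E)\,\p_\theta q,\qquad \hat q_n(E)=\hat q_{-n}(E)\ne0\quad\text{for all odd }n .
\end{equation}
When $\mu=0$ this holds for all $E>0$, and $\Omega$ is proportional to $E^{1/4}$.

\subsection{The return map}

Fix $w\in\Lambda$ and set $\Lambda'=\Lambda\setminus\{w\}$. Denote by $z=(q,p)$ the variables of $\Lambda'$, by $\varphi_t$ the flow of $X_{\Lambda'}$, and by $F(q)$ the corresponding force. Let $e$ be the indicator vector of the neighbours of $w$.

For small $\delta$, let $U_\delta$ solve $U''=-U^3-\delta^2\mu_wU$ with $U(0)=1$ and $U'(0)=0$, and let $\sigma_\delta$ be its period. Let $\Xi_\delta$ be the periodic solution of $\Xi''=U_\delta$ with mean zero. It is an even function.

We define a point $j_\delta(z)$ of the phase space of $\Lambda$ as follows. Its coordinates in $\Lambda'$ are $(q+\delta\,\Xi_\delta(0)e,\,p)$, its momentum $p_w$ is zero, and $q_w$ is the solution close to $1/\delta$ of $H_\Lambda=W_w(1/\delta)$. Then $q_w=1/\delta+O(\delta^2)$. Here and in the next lemma, error bounds are locally uniform in $z$ and hold for all derivatives in $z$.

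\begin{lemma}\label{l:return}
Let $\tau=\delta\sigma_\delta$. The solution starting from $j_\delta(z)$ first returns to $\{p_w=0,\,q_w>0\}$ at time $\tau+O(\delta^4)$, at a point $j_\delta(\Theta_\delta z)$, where
\begin{equation}\label{e:Theta}
\Theta_\delta z=\varphi_\tau z+\delta^3Y(z)+O(\delta^4),\qquad
Y=\sum_{x\sim w}\bigl(c\,(e\cdot q)-c'q_x\bigr)\p_{p_x}.
\end{equation}
The constants are $c=\int_0^{\sigma_0}U_0^2\,ds>0$ and $c'=3\int_0^{\sigma_0}\Xi_0^2\,ds$.
\end{lemma}

\begin{proof}
Set $t=\delta s$ and $q_w=U/\delta$. The equations of motion become
\[
U''=-U^3-\delta^2\mu_wU+\delta^3e\cdot q,\qquad q'=\delta p,\qquad p'=\delta F(q)+Ue ,
\]
with $U(0)=1+O(\delta^3)$ and $U'(0)=0$. The equations and the initial data are analytic in $(\delta,z)$ up to $\delta=0$, and the return is transversal. The rescaled return time $\sigma$ and the point $\Theta_\delta z$ are therefore analytic too, and it suffices to prove the expansions for fixed $z=(q,p)$. On the relevant time interval we have $U=U_\delta+O(\delta^3)$ in $C^1$, and hence $\sigma=\sigma_\delta+O(\delta^3)$.

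We first show that
\begin{equation}\label{e:mean}
\int_0^\sigma U\,ds=c\,\delta^3\,e\cdot q+O(\delta^4).
\end{equation}
Since $q(s)=q+O(\delta)$, replacing the force $\delta^3e\cdot q(s)$ by the constant $f=\delta^3e\cdot q$ changes $U$, $U'$ and $\sigma$ by $O(\delta^4)$. With a constant force, the motion is periodic with an energy $\epsilon=1/4+O(\delta^2)$. The function
\[
J(\epsilon,f)=\oint U\sqrt{2\bigl(\epsilon-U^4/4-\delta^2\mu_wU^2/2+fU\bigr)}\;dU
\]
satisfies $\p_\epsilon J=\oint U\,ds$ and $\p_fJ=\oint U^2ds$. Hence $\p_f\oint U\,ds=\p_\epsilon\oint U^2ds$. For $f=0$ we have $\oint U\,ds=0$ by symmetry. For $f=\delta=0$, scaling gives $\oint U^2ds=c\,(4\epsilon)^{1/4}$, whose derivative at $\epsilon=1/4$ is $c$. This proves \eqref{e:mean}.

Next we remove the fast oscillations by setting $\bar q(s)=q(s)-\delta\,\Xi_\delta(s)e$ and $\bar p(s)=p(s)-\Xi_\delta'(s)e$. These variables start at $z$ and satisfy
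\[
\bar q'=\delta\bar p,\qquad \bar p'=\delta F(\bar q+\delta\,\Xi_\delta e)+(U-U_\delta)e .
\]
Let $(q^0,p^0)(s)=\varphi_{\delta s}z$. Gronwall's lemma gives $\bar p-p^0=O(\delta^2)$, and so $\bar q-q^0=O(\delta^3)$. Expanding $F$ around $q^0(s)=q+\delta sp+O(\delta^2)$, we find
\[
(\bar p-p^0)'=\delta^2\,\Xi_\delta\,DF(q)e+\delta^3s\,\Xi_\delta\,D^2F(q)(p,e)+\tfrac12\delta^3\,\Xi_\delta^2\,D^2F(q)(e,e)+(U-U_\delta)e+O(\delta^4).
\]
Since $\Xi_\delta$ is even and periodic with mean zero, both $\Xi_\delta$ and $s\,\Xi_\delta$ integrate to zero over $[0,\sigma_\delta]$. Moreover, $\frac12D^2F(q)(e,e)=-3(q_xe_x)_x$. It follows that
\[
(\bar p-p^0)(\sigma)=-c'\delta^3(q_xe_x)_x+e\int_0^\sigma(U-U_\delta)\,ds+O(\delta^4),
\]
and that $(\bar q-q^0)(\sigma)=\delta\int_0^\sigma(\sigma-s)(\bar p-p^0)'\,ds=O(\delta^4)$. Finally,
\[
\Theta_\delta z=\Bigl(\bar q(\sigma)+\delta\bigl(\Xi_\delta(\sigma)-\Xi_\delta(0)\bigr)e,\ \ \bar p(\sigma)+e\int_0^\sigma U_\delta\,ds\Bigr).
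\]
Combining this with \eqref{e:mean} and $\sigma=\sigma_\delta+O(\delta^3)$ yields \eqref{e:Theta}.
\end{proof}

\subsection{Wall limits}

Let $G\in\CI(\Lambda)$. By the Arzel\`a--Ascoli theorem, the functions $z\mapsto G(z;\,q_w=1/\delta,\,p_w=0)$ converge along some sequence $\delta\to0$. We call any such limit $\bar G$ a \emph{wall limit of $G$ at $w$}. Since the derivatives of $G$ are bounded, $G\circ j_\delta$ converges to $\bar G$ along the same sequence. All limits in $\delta$ below are taken along it.

\begin{lemma}\label{l:wall}
Let $\bar G$ be a wall limit of $G\in\CI(\Lambda)$ at $w$.
\begin{itemize}
\item[(i)] We have $\bar G\in\CI(\Lambda')$, and $Y\bar G=\lim X_{\Lambda'}S_\delta$ for some smooth functions $S_\delta$.
\item[(ii)] Fix $z$ and $x\in\Lambda'$, and let $Z^\delta(t)$ be the solution starting from $j_\delta(z)$. Then, locally uniformly in $t$,
\[
q_x(Z^\delta(t))\to q_x(\varphi_tz),\qquad \p_{p_x}G(Z^\delta(t))\to\p_{p_x}\bar G(\varphi_tz).
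\]
Moreover, $|q_x(Z^\delta(t))|\le C(1+|t|)$ for all $t$, with $C$ independent of $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $G_\delta=G\circ j_\delta$ satisfies $G_\delta\circ\Theta_\delta=G_\delta$ exactly, and its derivatives are locally bounded uniformly in $\delta$. By \eqref{e:Theta} and Taylor's formula,
\[
X_{\Lambda'}\int_0^\tau G_\delta\circ\varphi_t\,dt=G_\delta\circ\varphi_\tau-G_\delta=-\delta^3\,YG_\delta+O(\delta^4).
\]
Dividing by $\tau$ gives $X_{\Lambda'}\bar G=0$. Dividing by $-\delta^3$ gives the second claim of (i).

By reversibility, it suffices to prove (ii) for $t\ge0$. As long as $H_{\Lambda'}$ stays below $H_{\Lambda'}(z)+1$, each application of $\Theta_\delta$ changes it by $O(\delta^3)$. The variables of $\Lambda'$ therefore remain bounded for a number of returns of order $\delta^{-3}$, that is, up to a time of order $\delta^{-2}$. At later times, conservation of energy gives $|q_x|\le C/\delta\le C'(1+t)$.

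A bounded time interval contains $O(1/\delta)$ return times $t_k$, at distance $O(\delta)$ from each other. By \eqref{e:Theta} and Gronwall's lemma, $\Theta_\delta^kz=\varphi_{t_k}z+O(\delta^2)$. This gives both limits at the return times. They extend to the times in between, because $\dot q_x=p_x$ and $X_\Lambda\p_{p_x}G=-\p_{q_x}G$ are bounded there.
\end{proof}

\section{Lack of first integrals}\label{s:int}

We now add a path of five sites to an arbitrary connected graph and show that no first integral resists the measurements made with it.

\subsection{One thermometer}

The next proposition is the rigorous form of the condition on \eqref{e:signal}.

\begin{proposition}\label{p:res}
Suppose that the only neighbour of $a\in\Lambda$ is $w$, and that the only neighbours of $w$ are $a$ and $b$. Let $\bar G$ be a wall limit of $G\in\CI(\Lambda)$ at $w$. Denote by $z$ and $\varphi_t$ the variables and the flow of $\Lambda''=\Lambda\setminus\{a,w\}$.

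Where the energy $E$ of $a$ exceeds $E_0$, one has $\bar G=g(E,z)$ with $g(E,\cdot)\in\CI(\Lambda'')$. Moreover, for every $z$, every odd $n$ and every $\psi\in C_c^\infty((E_0,\infty))$,
\begin{equation}\label{e:res}
\int_\R\Bigl(\int\psi(E)\,e^{in\Omega(E)t}\,\bigl(\p_{p_b}g+in\Omega(E)\,q_b\,\p_Eg\bigr)(E,\varphi_tz)\,dE\Bigr)dt=0 .
\end{equation}
\end{proposition}

\begin{proof}
For a function $S(E,\theta,z)$, let $S_n(E,z)$ be its $n$th Fourier coefficient in the angle $\theta$ of $a$. The vector field of $\Lambda\setminus\{w\}$ is $X'=\Omega(E)\p_\theta+X_{\Lambda''}$. Since $X'\bar G=0$, we have
\[
\bar G_n(E,\varphi_tz)=e^{-in\Omega(E)t}\,\bar G_n(E,z).
\]
The derivative of the left side in $E$ is bounded in $t$. As $\Omega'>0$, this forces $\bar G_n=0$ for $n\ne0$, which is the first claim.

Now fix $z$, $n$ and $\psi$, and define
\[
\mathcal M(S)=\int_\R\Bigl(\int\psi(E)e^{in\Omega(E)t}S_n(E,\varphi_tz)\,dE\Bigr)dt .
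\]
The orbit of $z$ is bounded. Two integrations by parts in $E$ therefore bound the inner integral by $C(1+|t|)^{-2}$ times the $C^2$ norm of $S$ on a fixed compact set. So $\mathcal M$ is well defined and continuous.

The inner integral for $X'S$ is the time derivative of the inner integral for $S$, which vanishes as $|t|\to\infty$. Hence $\mathcal M(X'S)=0$ for every smooth $S$, and Lemma~\ref{l:wall}(i) gives $\mathcal M(Y\bar G)=0$. Now
\[
Y\bar G=\bigl(cq_b+(c-c')q_a\bigr)p_a\,\p_Eg+\bigl(cq_a+(c-c')q_b\bigr)\p_{p_b}g .
\]
The product $q_ap_a$ has only even harmonics. For odd $n$, \eqref{e:fourier} thus gives
\[
(Y\bar G)_n=c\,\hat q_n(E)\bigl(\p_{p_b}g+in\Omega(E)\,q_b\,\p_Eg\bigr).
\]
The factor $c\,\hat q_n$ is smooth and never vanishes, so it can be absorbed into $\psi$.
\end{proof}

\subsection{Propagation through the graph}

The following bracket computation is of the kind used to check H\"ormander's condition for oscillator networks, as in \cite{CE}.

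\begin{lemma}\label{l:bracket}
Let $B$ be a finite connected graph and let $G\in\CI(B)$. If $\p_{p_x}G\equiv0$ for one site $x$, then $G$ is constant.
\end{lemma}

\begin{proof}
The polynomials whose Poisson bracket with $G$ vanishes form an algebra $\mathcal A$, which is closed under brackets. It contains $H_B$, so it is preserved by $X_B$. If $f,f'\in\mathcal A$ depend only on $q$, then $\nabla f\cdot\nabla f'=\pm\{f,X_Bf'\}$ belongs to $\mathcal A$. Our assumption is that $q_x\in\mathcal A$.

Set $T_j=\sum_{y\sim x}q_y^j$. From $X_B^2q_x=-W_x'(q_x)+T_1$ we get $T_1\in\mathcal A$. Then $T_3-l=-X_B^2T_1\in\mathcal A$ for some linear function $l(q)$. Since $\nabla T_1\cdot\nabla(T_3-l)=3T_2+{\rm const}$, we have $T_2\in\mathcal A$.

The operator $D=\frac12\nabla T_2\cdot\nabla=\sum_{y\sim x}q_y\p_{q_y}$ satisfies $(D^2-D)(T_3-l)=6T_3$, so $T_3\in\mathcal A$. The identity $\nabla T_3\cdot\nabla T_j=3jT_{j+1}$ now shows that every $T_j$ belongs to $\mathcal A$. This means that
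\[
\sum_{y\sim x}q_y^{j-1}\,\p_{p_y}G=0\qquad\text{for all }j\ge1 .
\]
By the Vandermonde determinant, $\p_{p_y}G=0$ for all $y\sim x$ wherever these $q_y$ are distinct, and hence everywhere. Since $B$ is connected, all the $q_y$ and all the $p_y=X_Bq_y$ belong to $\mathcal A$. So $G$ is constant.
\end{proof}

\subsection{Two thermometers}

Let $\Lambda$ consist of a finite connected graph $B$ and of a path of five further sites,
\begin{equation}\label{e:path}
a\sim w\sim b\sim w'\sim v ,
\end{equation}
joined to $B$ by a single edge $v\sim v'$, with $v'\in B$.

\begin{theorem}\label{t:finite}
Let $G\in\CI(\Lambda)$. Consider the functions $z_B\mapsto G(z_B,\omega)$, where $\omega$ ranges over the configurations of the path. Their closed convex hull contains a constant function.
\end{theorem}

\begin{proof}
Let $\Omega_a$ and $\Omega_b$ be the frequencies of the free oscillators $a$ and $b$, and choose $E_0$ large enough for both. Denote by $z$ and $\varphi_t$ the variables and the flow of $B^+=B\cup\{v\}$.

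\emph{Step 1: the two thermometers agree.} Let $G_1$ be a wall limit of $G$ at $w$, and let $G_2$ be a wall limit of $G_1$ at $w'$. By Proposition~\ref{p:res}, $G_1=g_1(E_a,\cdot)$ for $E_a>E_0$. For each such $E_a$, the function $G_2$ is a wall limit of $g_1(E_a,\cdot)\in\CI(\Lambda\setminus\{a,w\})$. A second application of the proposition, to $b\sim w'\sim v$, gives $G_2=g_2(E_a,E_b,z)$ for $E_a,E_b>E_0$.

Write \eqref{e:res} for $g_1$ along the orbit of $\Lambda\setminus\{a,w\}$ that starts from $j_\delta(z_b,z)$, where $j_\delta$ now refers to the wall $w'$. We let $\delta\to0$. The function $\p_Eg_1(E,\cdot)$ is constant along this orbit, and its value converges to $\p_{E_a}g_2(E,E_b,z)$. The terms $\p_{p_b}g_1$ and $q_b$ converge by Lemma~\ref{l:wall}(ii).

For $E$ in the support of $\psi$, all derivatives of $g_1$ are bounded uniformly in the other variables. Three integrations by parts in $E$, together with Lemma~\ref{l:wall}(ii), bound the inner integral by
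\[
C(1+|t|)^{-3}(1+|q_b(t)|)\le C'(1+|t|)^{-2},
\]
uniformly in $\delta$. By dominated convergence,
\[
\int_\R\int\psi(E)e^{in\Omega_a(E)t}\Bigl(p_b(t)\,\p_{E_b}g_2+in\Omega_a(E)\,q_b(t)\,\p_{E_a}g_2\Bigr)dE\,dt=0 .
\]
Here $(q_b(t),p_b(t))$ is the free motion of $b$. The derivatives of $g_2$ are evaluated at $(E,E_b,z)$, since they are constant along $\varphi_t$.

Let $n$ and $k$ be positive and odd, and take the Fourier coefficient of order $-k$ in the initial angle of $b$. By \eqref{e:fourier},
\[
\int_\R\int\psi(E)e^{i(n\Omega_a(E)-k\Omega_b(E_b))t}\Bigl(n\Omega_a(E)\,\p_{E_a}g_2-k\Omega_b(E_b)\,\p_{E_b}g_2\Bigr)dE\,dt=0 .
\]
Fourier inversion in the variable $n\Omega_a(E)$ shows that $\p_{E_a}g_2=\p_{E_b}g_2$ whenever $n\Omega_a(E_a)=k\Omega_b(E_b)$. Such pairs are dense in $(E_0,\infty)^2$. Therefore
\[
g_2(E_a,E_b,z)=g(E_a+E_b,z)
\]
for some smooth function $g$.

\emph{Step 2: the signal has no high frequencies.} For $L>E_0$, set
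\[
g^L(E,z)=\frac1L\int_L^{2L}g(E_a+E,z)\,dE_a .
\]
Derivatives of the integrand in $(E,z)$ are derivatives of $g_2$ in $(E_b,z)$. They are thus bounded uniformly in $E_a$ and $z$, for $E$ in a compact subset of $(E_0,\infty)$. Since
\[
\p_Eg^L=\frac{g(2L+E,z)-g(L+E,z)}{L},
\]
a subsequence of $g^L$ converges as $L\to\infty$ to a function $G_3\in\CI(B^+)$ that does not depend on $E$.

The identity \eqref{e:res} for $b\sim w'\sim v$ holds for each function $g(E_a+\cdot,\cdot)$. It is linear, and it passes to the limit by the continuity established in its proof. Write $u_x=\p_{p_x}G_3$ and take $n=1$. We obtain
\[
\int_\R u_v(\varphi_tz)\Bigl(\int\psi(E)e^{i\Omega_b(E)t}dE\Bigr)dt=0
\]
for all $\psi$ and $z$. The Fourier transform of the bounded real function $t\mapsto u_v(\varphi_tz)$ is therefore supported in $[-\Omega_b(E_0),\Omega_b(E_0)]$. So this function equals its convolution with a fixed Schwartz function. In particular, each of its time derivatives is bounded, \emph{uniformly over all orbits}.

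\emph{Step 3: the signal vanishes.} Differentiating $X_{B^+}G_3=0$ in $p_v$ and in $q_v$ shows that, along every orbit,
\begin{equation}\label{e:lin}
\ddot u_v+(3q_v^2+\mu_v)\,u_v=u_{v'} .
\end{equation}
Let $G_4\in\CI(B)$ be a wall limit of $G_3$ at $v$, and consider \eqref{e:lin} along the orbit that starts from $j_\delta(z_B)$.

At the return times in $[-1,1]$ we have $q_v=1/\delta+O(\delta^2)$. Since $\ddot u_v$ and $u_{v'}$ are bounded, $u_v=O(\delta^2)$ at these times. They are at distance $O(\delta)$ from each other and $\dot u_v$ is bounded, so $u_v\to0$ uniformly on $[-1,1]$. The third derivative of $u_v$ is bounded as well, so $\ddot u_v\to0$ uniformly on $[-1,1]$ by interpolation.

Now evaluate \eqref{e:lin} at the first positive zero of $q_v$, which occurs at a time $O(\delta)$. The left side tends to zero. By Lemma~\ref{l:wall}(ii), the right side tends to $\p_{p_{v'}}G_4(z_B)$. Hence $\p_{p_{v'}}G_4\equiv0$, and $G_4$ is constant by Lemma~\ref{l:bracket}.

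The function $G_4$ was obtained from $G$ by fixing variables of the path, averaging over them and taking limits. It therefore lies in the stated closed convex hull.
\end{proof}

\section{Classification of the stationary states}\label{s:class}

\subsection{General strategy}

We return to the infinite graph $\GG$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\nu$ be a regular stationary state for \eqref{e:H}. Assume one of the following:
\begin{itemize}
\item[(a)] $\GG=\Z^d$ for some $d\ge1$, the $m_x$ are all equal, and $\nu$ is translation invariant.
\item[(b)] $\nu$ is quasi-local.
\end{itemize}
Then $\nu$ is thermal.
\end{theorem}

The proof has three steps. We first use scaling at high energy to show that $P=\beta H$. We then surround a finite set with breathers, which turns the remainder $R$ into a first integral of a finite system. Finally we apply Theorem~\ref{t:finite}.

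For a finite set $\Delta$, let $\langle q,\xi\rangle$ be the sum of $q_xq_y$ over the edges with $x\in\Delta$ and $y\notin\Delta$, where $q_y$ is read from $\xi$. Set $H_\Delta(z|\xi)=H_\Delta(z)-\langle q,\xi\rangle$, and let $X_\Delta^\xi$ be its Hamiltonian vector field. Stationarity and an integration by parts give
\begin{equation}\label{e:stat}
\int X_\Delta^\xi\rho(z|\xi)\,\nu(d\xi)=0\qquad\text{for almost every }z .
\end{equation}
Fubini's theorem applies because $|X_\Delta^\xi\rho|/\rho$ is bounded by a polynomial in finitely many coordinates.

We give $q$ the degree $1$ and $p$ the degree $2$. Then $X=X_++X_-$, where
\[
X_+=\sum_x\bigl(p_x\p_{q_x}-q_x^3\p_{p_x}\bigr),\qquad X_-=\sum_x\Bigl(-\mu_xq_x+\sum_{y\sim x}q_y\Bigr)\p_{p_x}
\]
respectively raise and lower the degree by one. We also write $h_x=p_x^2/2+q_x^4/4$.

\subsection{The polynomial part}

\begin{proposition}\label{p:poly}
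If $\nu$ is regular and stationary, one can take $P_\Delta=\beta H_\Delta(\cdot|\xi)$ in Definition~\ref{d:reg}, for some $\beta>0$. This changes $R_\Delta$ only by a function of $\xi$.
\end{proposition}

\begin{proof}
We may assume that $P_S(0)=0$ for all $S$. Then $P=\sum_SP_S$ and $XP$ are well defined on configurations of finite support.

\emph{Step 1: $XP$ has degree at most one.} Fix a finite set $\Lambda$. Let $\Delta_0$ and $\Delta$ be the sets of sites within distance $2\ell+4$ and $3\ell+4$ of $\Lambda$. Write $(z_0,z_1)$ for the configurations in $\Delta_0$ and in $\Delta\setminus\Delta_0$.

The terms of $P$ that involve $z_0$ do not involve $\xi$. By (R1), the ratio $\rho(z_0,z_1|\xi)/\rho(0,z_1|\xi)$ is therefore comparable to a function that does not depend on $\xi$. By Fubini's theorem, we can fix $z_1$ such that $\rho(0,z_1|\xi)\nu(d\xi)$ is a finite measure with all moments, and such that \eqref{e:stat} holds for almost every $z_0$. By dominated convergence it then holds for every $z_0$.

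Take $z_0=z$ supported in $\Lambda$. Then
\[
\int\rho(z,z_1|\xi)\,\nu(d\xi)=e^{-P(z)-\bar R(z)},
\]
where $\bar R$ is smooth and bounded. Let $\nu_z$ be the probability measure proportional to $\rho(z,z_1|\xi)\nu(d\xi)$. It is comparable to $\nu_0$ uniformly in $z$, and \eqref{e:stat} reads
\[
\int X_\Delta^\xi(P_\Delta+R_\Delta)\,d\nu_z=0 .
\]
At this configuration, $X_\Delta^\xi$ has nonzero components only at sites whose distance to $\Lambda$ is at most $1$ or at least $2\ell+4$. The first group contributes $XP(z)+X_\Lambda\bar R(z)+O(|q|)$, by (R2). In the second group, neither the vector field nor the gradient of $P_\Delta$ depends on $z$, so the contribution is $O(1)$. Hence
\[
|XP(z)+X_\Lambda\bar R(z)|\le C(1+|q|).
\]

Evaluate this at $z_A=(Aq,A^2p)$ and integrate against a test function $\chi(z)$. Since $\bar R$ is bounded, an integration by parts shows that the term $X_\Lambda\bar R$ contributes $O(A)$. So $\int\chi(z)\,XP(z_A)\,dz=O(A)$ for every $\chi$. As $\Lambda$ was arbitrary, $XP$ has degree at most one.

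\emph{Step 2: the leading term.} Suppose that $P\ne0$. Let $P^{(i)}$ be its homogeneous parts and let $D\ge1$ be its degree. By Step~1, $X_+P^{(D)}=0$.

Restrict to configurations supported in a finite connected set $\Lambda$. Almost every orbit of $X_+$ is dense in its torus, so $P^{(D)}$ is a function $\mathcal F$ of the $h_x$. Setting $q=0$ shows that $\mathcal F$ is a homogeneous polynomial, of some degree $j\ge1$, and that $D=4j$. The part of $XP$ of degree $D-1\ge3$ vanishes too, so
\[
X_+P^{(D-2)}+\sum_{x\in\Lambda}\p_{h_x}\mathcal F\;p_x\Bigl(-\mu_xq_x+\sum_{y\sim x}q_y\Bigr)=0 .
\]

Let $x\sim y$ be in $\Lambda$, and let $n,k$ be positive and odd. Consider a torus of $X_+$ on which $n\Omega(h_x)=k\Omega(h_y)$. Multiply the last identity by $e^{i(n\theta_x-k\theta_y)}$ and integrate over all the angles. The first term gives zero. In the sum, only the terms $p_xq_y$ and $p_yq_x$ contribute, and \eqref{e:fourier} yields $\p_{h_x}\mathcal F=\p_{h_y}\mathcal F$. Such tori are dense, so this holds identically.

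Consequently $P^{(D)}=\beta(\sum_xh_x)^j$ on every finite connected set, with the same $\beta\ne0$. The graph is infinite and $P$ has finite range, so $j=1$.

We have shown that a nonzero polynomial interaction $P$ for which $XP$ has degree at most one has degree four, with leading part $\beta\sum_xh_x$. Now $P-\beta H$ has degree at most three and $X(P-\beta H)=XP$. Hence $P=\beta H$. This also covers the case $P=0$, with $\beta=0$. Finally, $\beta>0$ because $\rho(\cdot|\xi)$ is integrable and $R_\Delta(\cdot|\xi)$ is bounded.
\end{proof}

\subsection{Construction of a first integral}

From now on, $P=\beta H$. Fix a finite set $\Lambda\subset\GG$. Let $\Gamma$ be the set of sites at distance $1$ from $\Lambda$, and $\Sigma$ the set of sites at distance $2$ or $3$. Let $\p\Lambda$ be the set of sites of $\Lambda$ adjacent to $\Gamma$.

Put $\Delta=\Lambda\cup\Gamma\cup\Sigma$ and $R=R_\Delta$, and write $(z,\zeta,\eta)$ for the configurations in $\Lambda$, $\Gamma$ and $\Sigma$. The only sites of $\Delta$ coupled to $\xi$ lie in $\Sigma$, and they are not adjacent to $\Gamma$. Define
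\[
\mathsf m(d\eta,d\xi)=e^{-\beta(H_\Sigma(\eta)-\langle q,\xi\rangle)}\,d\eta\,\nu(d\xi),\qquad
N(z)=\int e^{-R(z,0,0|\xi)}\,\mathsf m(d\eta,d\xi).
\]

\begin{proposition}\label{p:freeze}
The function $N$ is finite, and there is $G\in\CI(\Lambda)$ such that:
\begin{itemize}
\item[(i)] Changing $z$ at a single site changes $G$ by at most $K$.
\item[(ii)] $|G+\log N|\le K\,|\p\Lambda\cup\Gamma\cup\Sigma|$.
\item[(iii)] For $x\in\Lambda$, the vector $\nabla_xG(z)$ lies in the closed convex hull of the values of $\nabla_xR$ at configurations that agree with $z$ on $\Lambda\setminus\p\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z_\Delta(\xi)$ and $Z_\Sigma(\xi)$ be the integrals of $e^{-\beta H_\Delta(\cdot|\xi)}$ and of $e^{-\beta(H_\Sigma-\langle q,\xi\rangle)}$. By (R1) and the normalisation of $\rho$, we have $e^{-R}\le C/Z_\Delta(\xi)$. The coupling between $\Gamma$ and $\Sigma$ is odd under a change of sign of $(z,\zeta)$, so Jensen's inequality gives $Z_\Delta(\xi)\ge C^{-1}Z_\Sigma(\xi)$. Since $\nu$ has all moments, $\sup_{z,\zeta,\eta}e^{-R}$ is integrable against $\mathsf m$, even after multiplication by a polynomial in $\eta$ and finitely many coordinates of $\xi$. This justifies all the integrals below.

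We use the correctors of \cite{HM}. Let $\Phi_1$ and $\Phi_2$ be the solutions on $\R^2\setminus\{0\}$ of
\[
X_+\Phi_1=q,\qquad X_+\Phi_2=\Phi_1
\]
that have mean zero on every orbit. They are smooth and homogeneous, of degrees $0$ and $-1$. Let $\iota$ be the map that leaves $\zeta$ unchanged and, for $x\in\Lambda\cup\Sigma$, adds
\[
\sum_{w\in\Gamma,\,w\sim x}\bigl(\Phi_2(\zeta_w),\,\Phi_1(\zeta_w)\bigr)
\]
to $(q_x,p_x)$. It preserves Lebesgue measure and does not change $\langle q,\xi\rangle$.

Fix a nonzero function $\psi\ge0$ in $C_c^\infty((1,2))$. Let $\lambda_A$ be the probability measure with density proportional to $\prod_{w\in\Gamma}\psi(h_w/A^4)$. On its support,
\[
q_w=O(A),\qquad \Phi_2=O(A^{-1}),\qquad \p_p\Phi_1=O(A^{-2}),\qquad \p_p\Phi_2=O(A^{-3}).
\]
Define a vector field in the variables $\zeta$ by
\[
\tilde X=X_++\sum_{w\in\Gamma}f_w\p_{p_w},\qquad f_w=-\mu_wq_w+\sum_{x\sim w}q_x\circ\iota .
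\]
Then, on the support of $\lambda_A$,
\begin{equation}\label{e:conj}
X_\Delta^\xi\circ\iota=D\iota\,\bigl(X_\Lambda+X_\Sigma^\xi+\tilde X\bigr)+O\bigl(A^{-1}(1+|z|+|\eta|)^2\bigr),
\end{equation}
where $X_\Sigma^\xi$ is the Hamiltonian field of $H_\Sigma-\langle q,\xi\rangle$. Indeed, the components in $\Gamma$ agree exactly. At the other sites, the terms $\Phi_1$ in $\dot q_x$ and $q_w$ in $\dot p_x$ are matched by the equations for the correctors. What remains are the terms $f_w\p_p\Phi_i$ and the change in the forces caused by a displacement of size $O(A^{-1})$.

Since $X_\Delta^\xi$ annihilates $H_\Delta(\cdot|\xi)$, the identity \eqref{e:stat} becomes
\[
\int e^{\beta\langle q,\xi\rangle}X_\Delta^\xi e^{-R}\,\nu(d\xi)=0 .
\]
Evaluate it at $\iota(z,\zeta,\eta)$ and integrate against $e^{-\beta H_\Sigma(\eta)}d\eta\,\lambda_A(d\zeta)$. By \eqref{e:conj} and (R2),
\[
\int\bigl(X_\Lambda+X_\Sigma^\xi+\tilde X\bigr)e^{-R\circ\iota}\,d\lambda_A\,d\mathsf m=O(A^{-1}),
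\]
locally uniformly in $z$.

The term $X_\Sigma^\xi$ integrates to zero, because this field preserves $\mathsf m$. The term $X_+$ integrates to zero, because it preserves $\lambda_A$. In the terms $f_w\p_{p_w}$ we integrate by parts. We have $f_w=O(A+|z|+|\eta|)$ and $\p_{p_w}f_w=O(A^{-3})$, and the derivative in $p_w$ of the density of $\lambda_A$ has $L^1$ norm $O(A^{-2})$. So these terms are $O(A^{-1})$. We conclude that
\[
X_\Lambda N_A=O(A^{-1}),\qquad\text{where}\quad N_A(z)=\int e^{-R\circ\iota}\,d\lambda_A\,d\mathsf m .
\]

The function $N_A$ is a mixture of the functions $e^{-R\circ\iota}$, with weights that do not depend on $z$. By (R1) and (R2), $-\log N_A$ satisfies (i), (ii) and (iii), and each of its derivatives is bounded uniformly in $z$ and $A$. We take for $G$ the limit of a subsequence as $A\to\infty$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
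\emph{The quasi-local case.} Fix a site $o$, a configuration $z$ and an integer $n\ge1$. Choose a geodesic $o=x_0,x_1,\dots,x_{n+6}$. Let $B$ be the union of $\{x_{n+1}\}$ with the ball of radius $n$ around $o$, and set $\Lambda=B\cup\{x_{n+2},\dots,x_{n+6}\}$. This graph has the form \eqref{e:path}, and $\p\Lambda$ does not meet the ball of radius $n-1$.

Let $G$ be given by Proposition~\ref{p:freeze}. By Theorem~\ref{t:finite}, the vector $0$ lies in the closed convex hull of the vectors $\nabla_oG(z_B,\omega)$. By (iii), it therefore lies in the closed convex hull of the vectors $r_o(z')$, where $z'=z$ within distance $n-1$ of $o$. Letting $n\to\infty$, quasi-locality gives $r_o(z)=0$. So $R_\Delta$ depends only on $\xi$ for every $\Delta$, which means that $\nu$ is thermal.

\emph{The translation invariant case.} Let $B=[-n,n]^d\cap\Z^d$, and let $\Lambda$ be $B$ together with the five sites $(n+i,0,\dots,0)$, $1\le i\le5$. The set $\p\Lambda\cup\Gamma\cup\Sigma$ has $O(n^{d-1})$ sites. Constants below do not depend on $n$.

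By (i), the functions $G(\cdot,\omega)$ are within $5K$ of each other. By Theorem~\ref{t:finite}, they are thus all within $5K$ of one constant. Then (ii) gives
\begin{equation}\label{e:flat}
\sup N\le e^{Cn^{d-1}}\inf N .
\end{equation}

Let $\mathcal T_M$ be the event that the sum of $q_x^2$ over $\p\Lambda\cup\Gamma\cup\Sigma$ is at most $Mn^{d-1}$. By translation invariance and Markov's inequality, $\nu(\mathcal T_M^c)\le C/M$. Write
\[
H_\Delta(\cdot|\xi)=H_\Lambda(z)+H_\Gamma(\zeta)+H_\Sigma(\eta)-\langle q,\xi\rangle-I ,
\]
where $I$ is the sum of $q_wq_x$ over the edges from $\Gamma$ to $\Lambda\cup\Sigma$. It is odd in $\zeta$, and $|I|\le CMn^{d-1}$ on $\mathcal T_M$. By (R1), $R$ differs from $R(z,0,0|\xi)$ by $O(n^{d-1})$.

Set $Z_\Gamma=\int e^{-\beta H_\Gamma}d\zeta$. By Jensen's inequality in $\zeta$, the density of $z$ under $\nu$ is at least
\[
e^{-Cn^{d-1}}Z_\Gamma\,e^{-\beta H_\Lambda(z)}N(z).
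\]
The density of $z$ under the restriction of $\nu$ to $\mathcal T_M$ is at most
\[
e^{C_Mn^{d-1}}Z_\Gamma\,e^{-\beta H_\Lambda(z)}N(z).
\]
Let $\gamma$ be the probability measure proportional to $e^{-\beta H_\Lambda}dz$. The first density integrates to one, so \eqref{e:flat} implies
\begin{equation}\label{e:dom}
\nu(\mathcal E\cap\mathcal T_M)\le e^{C_M'n^{d-1}}\gamma(\mathcal E)
\end{equation}
for every event $\mathcal E$ that depends only on $z$.

It remains to compare this surface cost with a volume cost. Let $\chi$ be a bounded function of the sites in $[-r,r]^d$ whose integral in $p_0$, against the centred Gaussian law of variance $1/\beta$, vanishes identically. Let $\chi_n$ be the average of its translates by those $x\in(r+1)\Z^d$ for which $x+[-r,r]^d\subset[-n,n]^d$.

Under $\gamma$, and conditionally on all variables except the momenta at these sites $x$, the translates are independent and centred. Hoeffding's inequality gives
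\[
\gamma(|\chi_n|>\varepsilon)\le2\exp(-c_\chi\varepsilon^2n^d)
\]
for large $n$, with $c_\chi>0$. By \eqref{e:dom}, $\limsup_n\nu(|\chi_n|>\varepsilon)\le C/M$ for every $M$. So $\chi_n\to0$ in probability, and $\int\chi\,d\nu=\int\chi_n\,d\nu\to0$. It follows that, under $\nu$, each $p_x$ is a centred Gaussian of variance $1/\beta$, independent of all the other variables.

The last step is classical; see \cite{FFL}. Let $f$ be a smooth compactly supported function of finitely many positions. Since all moments are finite, stationarity extends to the function $p_xf(q)$. It gives
\[
\int\bigl(\p_{q_x}f-\beta f\,\p_{q_x}H\bigr)\,d\nu=0\qquad\text{for every }x .
\]
Hence, for every finite $\Delta$, the conditional law of the positions in $\Delta$, multiplied by $e^{\beta H_\Delta(\cdot|\xi)}$, has zero gradient in $q$ in the sense of distributions. Together with the law of the momenta, this shows that $\nu$ is thermal.
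\end{proof}

\begin{remark}
Consider invariant measures of finite chains between two heat baths, with $m_x$ constant, and suppose that the spatial averages of their moments are bounded uniformly in the length. Every limit point of their spatial averages is then a translation invariant stationary state. If it is regular, Theorem~\ref{t:main} shows that it is thermal, so the heat current tends to zero along that subsequence. We do not know how to verify either hypothesis at unequal temperatures.
\end{remark}

\begin{remark}
The key properties of the quartic potential are that every odd harmonic in \eqref{e:fourier} is nonzero and that $c\neq0$ in Lemma~\ref{l:return}. For a pinning potential $q^{2k}/2k$, the computation leading to \eqref{e:mean} gives a constant proportional to $3-k$. A sextic wall thus transmits no force at this order, and that case would need a longer expansion.
\end{remark}

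\end{document}
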